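\documentclass[11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist{nosep}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claim}{\par\medskip\noindent\textbf{Claim:} }{\par}
\newenvironment{claimproof}{\par\medskip\noindent\emph{Proof of Claim.} }{\hfill$\diamondsuit$\par\medskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\bx}{\mathbf x}
\newcommand{\dsing}{\partial_{\mathrm{sing}}}
\newcommand{\ulim}{\lim\nolimits_\omega}
\newcommand{\sgen}[1]{\langle#1\rangle}
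\newcommand{\ssm}{\smallsetminus}
\renewcommand{\subset}{\subseteq}

\title{Branch-graded graphs in singular boundaries:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bader, Bensaid, and Petyt showed that if a branch-graded right-angled Artin group quasiisometrically embeds in a CAT(0) cube complex of the same dimension, then its defining graph embeds in the singular boundary graph of that complex. We give a short, self-contained proof, based on counting cubes.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{right-angled Artin group} $A_\Lambda$ of a simplicial graph $\Lambda$ is generated by the vertices of $\Lambda$, subject to the relations that adjacent vertices commute. Its \emph{dimension} is the clique number of $\Lambda$. This article is about how much of $\Lambda$ must be visible in a space of the same dimension that receives a quasiisometric embedding of $A_\Lambda$.

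Bader, Bensaid, and Petyt have studied this question in \cite{from,rigidity,products}. Our purpose is to give a simpler proof of the main theorem of \cite{products}, in its general form \cite[Thm~3.3]{products}.

\begin{mthm}[Bader--Bensaid--Petyt]\label{thm:main}
Let $\Gamma$ be a branch-graded induced subgraph of a graph $\Lambda$ with clique number $n$. If $A_\Lambda$ quasiisometrically embeds in an $n$--dimensional CAT(0) cube complex $Y$, then there is a combinatorial embedding $\Gamma\to\dsing Y$.
\end{mthm}

A \emph{combinatorial embedding} is an injection of vertex sets that takes edges to edges. The singular boundary graph $\dsing Y$ and the branch-graded condition are recalled in Definitions~\ref{def:sing} and~\ref{def:bg}. The graphs may be infinite, and $Y$ need not be locally finite.

The principal application is the following; see \cite[Thm~3.7, Cor.~4.3]{products}.

\begin{mthm}[Bader--Bensaid--Petyt]\label{thm:colour}
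Let $\Lambda$ have clique number $n$, and suppose that $A_\Lambda$ quasiisometrically embeds in a product of $n$ hyperbolic spaces. Then every branch-graded induced subgraph of $\Lambda$ is $n$--colourable. If $n=2$, then $\Lambda$ itself is $2$--colourable.
\end{mthm}

This is the new implication in the characterisation of $n$--colourability in \cite[Thm~4.1]{products}. There it is obtained by adapting the proof of Theorem~\ref{thm:main} to a different target. Here it is deduced from the statement of Theorem~\ref{thm:main}.

The original proof of Theorem~\ref{thm:main} uses Huang's quasiflats theorem \cite[Thm~1.1]{huang}, together with structure, splitting, and rigidity theorems for images of branching flats from \cite[\S\S5--7,~9]{from}. That theory in turn uses Bowditch's theorem on top-rank flats in median metric spaces \cite{bowditch:mcg} and a result from geometric measure theory. We need none of these. Their place is taken by the following statement, which we prove directly.

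\begin{mthm}\label{thm:boxes}
For all $n$ and $q$ there exists $M$ with the following property. The image of any $q$--quasiisometric embedding of $\Z^n$ in an $n$--dimensional CAT(0) cube complex is within Hausdorff distance $M$ of a union $Z$ of at most $M$ boxes of dimension $n$. Moreover, each of these boxes $I_1\times\dots\times I_n$ extends, for each $j$, to a box in $Z$ in which $I_j$ is replaced by $\R$.
\end{mthm}

A \emph{box} is a convex subcomplex that is a product of intervals. The first assertion is a uniform variant of Huang's theorem, and uniform results of this type are due to Bowditch \cite{bowditch:qf}. What we contribute is the proof. A quasiflat is close to a top-dimensional cycle, and each of the $2^n$ sectors determined by a cube of that cycle takes up a definite share of its volume. There can therefore be only boundedly many disjoint sectors, and this alone forces the cycle to be a union of boundedly many boxes.

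The rest of the argument also becomes shorter. The second assertion of Theorem~\ref{thm:boxes} replaces the measure theory, and the classical splitting of the parallel set of a line replaces the splitting theorem. The embedding of $\Gamma$ is then chosen greedily, one vertex at a time.

Several ideas are borrowed. Replacing a quasiflat by a cycle, and using the extendability of geodesics and the volume growth of that cycle, goes back to Bestvina--Kleiner--Sageev \cite{bks} and is also the first step in \cite{huang}. The joint use of Ramsey's and Dilworth's theorems on halfspaces is as in Hagen's paper \cite[\S3]{hagen}. The observation that a transverse branching flat prevents a line from turning in the asymptotic cone, which is the claim in Proposition~\ref{prop:straight}, comes from \cite{from}. The use of nested simplices in Section~\ref{sec:bg}, and the dimension count for injectivity, are adapted from \cite{products}. We do not discuss the variant for asymptotic rank in \cite[Rem.~3.6]{products}, or the independent results of that paper on isometric and stable embeddings.

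\subsection*{Outline of the article}
\begin{itemize}
\item Section~\ref{sec:prelims} fixes terminology and records two lemmas about asymptotic cones.
\item Section~\ref{sec:quasiflats} contains the counting argument that proves Theorem~\ref{thm:boxes}.
\item In Section~\ref{sec:branching} we attach a finite simplicial complex to each branching clique.
\item Theorem~\ref{thm:main} is proved in Section~\ref{sec:bg}, and Theorem~\ref{thm:colour} in Section~\ref{sec:trees}.
\end{itemize}

\section{Preliminaries}\label{sec:prelims}

Throughout, $n\ge2$, the graph $\Lambda$ has clique number $n$, and $Y$ is an $n$--dimensional CAT(0) cube complex.

\subsection{CAT(0) cube complexes}

We use the CAT(0) metric $d$ on $Y$, which is biLipschitz to the $\ell^1$ metric. Hyperplanes are regarded as convex subsets of $Y$, and \emph{halfspaces} are the components of their complements. Distinct hyperplanes \emph{cross} if they intersect. A cube is \emph{dual} to the hyperplanes that meet it, and its \emph{facets} are its faces of codimension one. A \emph{chain} is a sequence of disjoint hyperplanes in which each term separates the earlier terms from the later ones.

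\begin{definition}[Box]
A \emph{box} is a convex subcomplex of $Y$ isomorphic to a product of connected subcomplexes of $\R$. The factors may be points or unbounded. A \emph{sub-box} of a product of intervals is a product of closed subintervals.
\end{definition}

Convex subcomplexes of a box are sub-boxes. We use the following standard facts; see \cite[\S2]{hagen}, \cite[\S2.3]{huang}, and \cite[Lem.~2.5]{cs}.

\begin{enumerate}[label=(F\arabic*)]
\item\label{f:cubes} At most $n$ hyperplanes can pairwise cross, and an $n$--cube is determined by its $n$ hyperplanes. Hence two distinct $n$--cubes with a common facet are dual to sets $J\cup\{h\}$ and $J\cup\{h'\}$ with $h$ and $h'$ disjoint.
\item\label{f:convex} The cubical convex hull of a set of vertices meets exactly the hyperplanes that separate two of them. Crossing hyperplanes that meet a convex subcomplex cross inside it. If the hyperplanes of a convex subcomplex can be partitioned into chains so that members of different chains cross, then it is a box with one factor for each chain.
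\item\label{f:gate} Let $P$ and $Q$ be convex subcomplexes, and let $\pi_P$ be the closest-point projection to $P$. Then $\pi_P(Q)$ is a convex subcomplex, it meets exactly the hyperplanes that meet both $P$ and $Q$, and all its points are at distance $d(P,Q)$ from $Q$.
\end{enumerate}

\begin{definition}[Singular boundary graph, {\cite[Def.~11.1]{from}}]\label{def:sing}
A geodesic ray of $(Y,d)$ is \emph{singular} if it lies in the 1--skeleton. The graph $\dsing Y$ has a vertex for each class of singular rays up to finite Hausdorff distance. Two classes are adjacent if they have representatives that span an isometrically embedded Euclidean quadrant.
\end{definition}

\subsection{Right-angled Artin groups}

We identify the vertices of $\Lambda$ with the generators of $A_\Lambda$, and use the corresponding word metric. A clique $K$ generates a subgroup $\sgen K$ isometric to $(\Z^{|K|},\ell^1)$. The following terminology is from \cite{rigidity,products}.

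\begin{definition}[Branching, branch-complemented]
A clique is \emph{branching} if it is the intersection of a family of maximal cliques that includes an $n$--clique. If an $n$--clique is a disjoint union of branching cliques $K$ and $L$, then $K$ is \emph{branch-complemented} and $L$ is a \emph{complementary clique} of $K$. We regard vertices as 1--cliques.
\end{definition}

Intersections of branching cliques are branching (we allow the empty clique). Complementary cliques are themselves branch-complemented.

\subsection{Asymptotic cones}

Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$. For a metric space $X$, let $\hat X$ be the ultralimit of the spaces $(X,\frac1id)$ with a constant basepoint. Subsets $X_i\subset X$ have an ultralimit $\ulim X_i\subset\hat X$. This operation commutes with finite unions, and is unaffected by moving the $X_i$ a uniformly bounded Hausdorff distance. A quasiisometric embedding $f$ induces a biLipschitz embedding $\hat f$ of cones, with $\hat f(\ulim X_i)=\ulim f(X_i)$. The cone $\hat Y$ is CAT(0) \cite[Cor.~II.3.10]{bh}. We denote its basepoint by $o$.

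A \emph{limit box} is a nonempty ultralimit of boxes of $Y$. It is closed and convex in $\hat Y$, and the coordinates of the boxes identify it isometrically with a product of closed real intervals. We call it \emph{constant} if it is the ultralimit of a constant sequence of boxes.

\begin{lemma}\label{lem:meet}
If limit boxes $P$ and $Q$ intersect, then $P\cap Q$ is a limit box and a sub-box of $P$. It is constant if $P$ and $Q$ are.
\end{lemma}

\begin{proof}
Write $P=\ulim P_i$ and $Q=\ulim Q_i$. Each $\pi_{P_i}(Q_i)$ is a sub-box of $P_i$, so it suffices to show that $P\cap Q=\ulim\pi_{P_i}(Q_i)$. If points $y_i\in Q_i$ represent a point of $P$, then their projections to $P_i$ represent the same point. The reverse inclusion follows from \ref{f:gate}, because $\ulim\frac1id(P_i,Q_i)=0$.
\end{proof}

For a vertex $\xi$ of $\dsing Y$, let $\rho_\xi\subset\hat Y$ be the ultralimit of any ray representing it. Call a set $\sigma$ of $k\ge0$ vertices of $\dsing Y$ a \emph{simplex} if it is represented by the axes of a box isomorphic to $[0,\infty)^k$. Simplices are cliques of $\dsing Y$, and subsets of simplices are simplices. The ultralimit of the box is a Euclidean orthant $O_\sigma$ based at $o$, with axes $\rho_\xi$ for $\xi\in\sigma$. Being convex, it depends only on $\sigma$. Every constant limit box is a finite union of such orthants.

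The next lemma is a version of \cite[Lem.~4.6]{from}.

\begin{lemma}\label{lem:rays}
If $\xi\ne\eta$ are vertices of $\dsing Y$, then either $\rho_\xi\cup\rho_\eta$ is a geodesic line or $\{\xi,\eta\}$ is a simplex.
\end{lemma}

\begin{proof}
Represent $\xi$ and $\eta$ by rays $r$ and $s$ that are convex subcomplexes. Let $h_1,h_2,\dots$ and $k_1,k_2,\dots$ be their hyperplanes, and let $h_i^+$ and $k_j^+$ be the halfspaces containing their respective tails. By \ref{f:gate}, only finitely many hyperplanes meet both rays. Also, only finitely many separate their initial points. After passing to subrays, we may therefore assume that $s$ misses every $h_i^+$ and $r$ misses every $k_j^+$.

If some $h_i$ and $k_j$ do not cross, then $h_i^+$ and $k_j^+$ are disjoint. The rays meet their hyperplanes orthogonally, so for large $t$ we have
\[
d(r(t),s(t))\,\ge\, d(r(t),h_i)+d(s(t),k_j)\,\ge\,2t-i-j.
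\]
Thus $\rho_\xi\cup\rho_\eta$ is a geodesic line.

Otherwise, consider the cubical convex hull of $r\cup s$. It has only finitely many hyperplanes other than the $h_i$ and $k_j$, and deleting the open cubes that they meet leaves finitely many convex subcomplexes. One of these contains a square dual to $\{h_i,k_i\}$ for infinitely many $i$. Being connected, it meets exactly a tail of each of the two chains, so it is a quadrant by \ref{f:convex}. Its axes represent $\xi$ and $\eta$, by \ref{f:gate}.
\end{proof}

In particular, $\rho_\xi$ determines $\xi$. By the proof of Lemma~\ref{lem:meet}, $O_\sigma\cap O_\tau$ is the ultralimit of a fixed sub-box of the box defining $O_\sigma$. It is therefore a face of $O_\sigma$, and likewise of $O_\tau$. Comparing axes gives
\begin{equation}\label{eq:orthants}
O_\sigma\cap O_\tau=O_{\sigma\cap\tau}.
\end{equation}

\section{Top-dimensional quasiflats}\label{sec:quasiflats}

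In this section we prove Theorem~\ref{thm:boxes}. The word ``bounded'' will mean bounded in terms of $n$ and $q$.

\begin{definition}[Cycle]
A \emph{cycle} is a set $Z$ of $n$--cubes of $Y$ such that each $(n-1)$--cube is a facet of a finite, even number of them. We also write $Z$ for their union. It has \emph{growth at most $C$} if every ball of radius $R\ge1$ contains the centres of at most $CR^n$ of its cubes.
\end{definition}

The first step is standard; compare \cite{bks,huang}.

\begin{lemma}\label{lem:cycle}
The image of a $q$--quasiisometric embedding $\varphi:\Z^n\to Y$ is at bounded Hausdorff distance from a cycle of bounded growth.
\end{lemma}

\begin{proof}
We may assume that $\varphi$ takes values in the vertices. For each cube $c$ of $\R^n$, let $H_c$ be the cubical convex hull of the images of its vertices. This is contractible, and it has boundedly many hyperplanes, hence boundedly many cubes. Working one skeleton at a time, extend $\varphi$ to a cellular map from $\R^n$ to $W=\bigcup H_c$ with $\varphi(c)\subset H_c$. The extension is a quasiisometry to $(W,d)$, and the number of cubes of $W$ meeting a ball of radius $R\ge1$ is at most a bounded multiple of $R^n$. In particular, $W$ is locally finite and $\varphi$ is proper. Let $Z\subset W$ be the image under $\varphi$ of the cellular fundamental cycle of $\R^n$ with coefficients in $\Z/2$. It is a cycle of bounded growth, lying in a bounded neighbourhood of $\varphi(\Z^n)$.

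Define a continuous quasiinverse $\psi:W\to\R^n$ by sending each vertex to a point of some cube $c$ such that $H_c$ contains it, and extending multilinearly over cubes. The straight-line homotopy from $\psi\varphi$ to the identity is proper, so $\psi_*[Z]$ is the fundamental class of $\R^n$ in locally finite homology. A cycle that misses a point cannot represent this class, so $\psi(Z)=\R^n$. Hence every point of $\varphi(\Z^n)$ is at bounded distance from $Z$.
\end{proof}

Let $c$ be a cube of a cycle $Z$, dual to $J\cup\{h\}$. Each facet of a cube of $Z$ lies in another cube of $Z$. We can therefore leave $c$ through a facet parallel to $h$, leave the next cube through the opposite facet, and continue indefinitely. Doing this on both sides gives a \emph{column} through $c$ in the direction of $h$. By \ref{f:cubes}, its cubes are dual to sets $J\cup\{h^t\}$, where $(h^t)_{t\in\Z}$ is a chain with $h^0=h$.

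\begin{definition}[Sector]
A \emph{sector} of an $n$--cube is an intersection of $n$ halfspaces, one for each of its hyperplanes. A sector of $Z$ is a sector of one of its cubes.
\end{definition}

\begin{lemma}\label{lem:sectors}
A cycle $Z$ of growth at most $C$ has at most $Cn^n$ pairwise disjoint sectors.
\end{lemma}

\begin{proof}
Fix a column through each cube of $Z$ in each direction. Let $h_1^+\cap\dots\cap h_n^+$ be a sector of $c\in Z$, and let $(t_1,\dots,t_n)\in\{1,\dots,R\}^n$. Starting from $c$, take $t_1$ steps into $h_1^+$ along the column in the direction of $h_1$. The cube reached is still dual to $h_2,\dots,h_n$. From there take $t_2$ steps into $h_2^+$ along the column in the direction of $h_2$, and so on.

The final cube has its centre within $nR$ of that of $c$. It is dual to $\{k_1,\dots,k_n\}$, where $k_j\subset h_j^+$ is the hyperplane reached in the $j$th column. It cannot also meet $h_j$, so it lies in the sector. Different tuples give different cubes: at the first index $j$ where they differ, they select disjoint hyperplanes $k_j$ from the same column.

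Thus each sector of $c$ contains $R^n$ cubes of $Z$ with centres within $nR$ of that of $c$. Given $m$ disjoint sectors, we obtain $mR^n\le C(nR+D)^n$ for some $D$ independent of $R$. Now let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boxes}]
Let $Z$ be given by Lemma~\ref{lem:cycle}, and let $m$ be the bound on the number of disjoint sectors of $Z$ from Lemma~\ref{lem:sectors}. Let $\cH$ be the set of hyperplanes that meet $Z$. Fix a vertex of $Y$, write $h^-$ for the halfspace of $h$ that contains it and $h^+$ for the other, and order $\cH$ by inclusion of the $h^+$.

If $h,k\in\cH$ are incomparable, then either they cross or $h^+\cap k^+=\varnothing$. Every $h^+$ contains a sector of $Z$, so at most $m$ of them are pairwise disjoint. At most $n$ hyperplanes pairwise cross. By Ramsey's theorem, antichains of $\cH$ have size at most some $w=w(n,m)$. Dilworth's theorem \cite[Thm~1.1]{dilworth} states that a poset with this property, finite or not, is a union of $w$ totally ordered subsets. Enlarge these to maximal ones, which may overlap. Each is a chain $h_1^+\supsetneq h_2^+\supsetneq\cdots$, as only finitely many hyperplanes separate a given one from the fixed vertex.

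The \emph{gap} between consecutive terms of such a chain is $h_i^+\cap h_{i+1}^-$. The gaps of a chain are disjoint, so at most $m$ of them contain a sector of $Z$. Cut each chain at those gaps. This covers $\cH$ by at most $w(m+1)$ chains, which we call \emph{blocks}.

\begin{claim}
Let $h$ and $k$ be consecutive in a block, in either order, with gap $G$. Let $c\in Z$ be dual to $J\cup\{h\}$, and let $c'\in Z$ be another cube containing the facet of $c$ that lies in $G$. Then $c'$ is dual to $J\cup\{k\}$.
\end{claim}

\begin{claimproof}
Suppose that some $j\in J$ does not cross $k$. Since $j$ crosses $h$, it lies on the same side of $k$ as $h$, and so does its halfspace not containing $k$. The intersection of this halfspace with the side of $h$ containing $k$ lies in $G$ and contains a sector of $c$, which is impossible. So $k$ crosses every member of $J$.

Let $c'$ be dual to $J\cup\{h'\}$, and suppose that $h'\ne k$. By \ref{f:cubes}, $h'$ is disjoint from both $h$ and $k$. Neither $h$ nor $k$ meets $c'$, so $c'\subset G$, and hence $h'\subset G$. By maximality of the chain, $h'$ does not separate $h$ from $k$. One of its halfspaces therefore lies in $G$. That halfspace contains a sector of $c'$, which is again impossible.
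\end{claimproof}

Let $c\in Z$ be dual to $\{h_1,\dots,h_n\}$, and choose blocks $\cI_j\ni h_j$. Let $\cI_1'$ be the chain of a column through $c$ in the direction of $h_1$. By the claim, $\cI_1$ is an interval of $\cI_1'$. Start from this column and apply the claim in the coordinates $2,\dots,n$ in turn. We find that each tuple in $\cI_1'\times\cI_2\times\dots\times\cI_n$ is dual to a cube of $Z$, which is reached from $c$ without crossing any hyperplane outside these $n$ chains.

The cubes of $Y$ that lie on the same side as $c$ of all other hyperplanes form a convex subcomplex. By \ref{f:convex}, it is a box $\R\times I_2\times\dots\times I_n$. Its $n$--cubes are the ones just found, so it lies in $Z$. Restricting the first coordinate to $\cI_1$ gives a box $I_1\times\dots\times I_n$ containing $c$, which by \ref{f:cubes} depends only on $(\cI_1,\dots,\cI_n)$. Thus $Z$ is a union of at most $(w(m+1))^n$ such boxes. Each extends as required in the first coordinate, and by symmetry in every other.
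\end{proof}

\section{Images of branching flats}\label{sec:branching}

Fix a quasiisometric embedding $f:A_\Lambda\to Y$. For a clique $K$ and a sequence $\bx=(x_i)$ representing a point of $\widehat{A_\Lambda}$, put
\[
E_K(\bx)=\hat f\big(\ulim x_i\sgen K\big).
\]
This is a biLipschitz copy of $\R^{|K|}$ in $\hat Y$. When $x_i=1$ for all $i$, we just write $E_K$. The distance from $y\in\sgen K$ to $\sgen{K'}$ equals its distance to $\sgen{K\cap K'}$, as one sees by abelianising. Since $\hat f$ is injective, it follows that $E_K\cap E_{K'}=E_{K\cap K'}$.

\begin{lemma}\label{lem:branching}
If $K$ is branching, then each $E_K(\bx)$ is a finite union of limit boxes, and $E_K$ is a finite union of orthants $O_\sigma$.
\end{lemma}

\begin{proof}
When $K$ is an $n$--clique, apply Theorem~\ref{thm:boxes} to the restriction of $f$ to each $x_i\sgen K$. Since $M$ is independent of $i$, we obtain finitely many limit boxes, which can be taken to be constant if $\bx$ is constant.

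In general, let $C\supseteq K$ be an $n$--clique. For each $v\in C\ssm K$, some maximal clique contains $K$ but not $v$. It has a vertex $w_v$ that is not adjacent to $v$. As $w_v$ commutes with $K$, every point of $\sgen K$ is within distance one of $w_v\sgen C$. On the other hand, retracting $A_\Lambda$ onto the free group $\sgen{v,w_v}$ shows that the distance from $y\in\sgen C$ to $w_v\sgen C$ is at least the absolute value of the exponent of $v$ in $y$. Hence
\[
E_K(\bx)\,=\,E_C(\bx)\cap\bigcap_{v\in C\ssm K}E_C(\bx w_v),
\]
where $\bx w_v=(x_iw_v)$. Both assertions now follow from Lemma~\ref{lem:meet}.
\end{proof}

\begin{proposition}\label{prop:straight}
If $a$ is a branch-complemented vertex, then each $E_a(\bx)$ is a geodesic line.
\end{proposition}

\begin{proof}
Let $L$ be a complementary clique of $a$, and let $\Phi=E_{\{a\}\cup L}(\bx)$. The map $\hat f$ gives a biLipschitz homeomorphism $\phi:\R\times\R^{n-1}\to\Phi$, with the first factor corresponding to $a$. Call the sets $\phi(\R\times\{y\})$ \emph{threads} and the sets $\phi(\{t\}\times\R^{n-1})$ \emph{sheets}. They have the form $E_a(\bx')$ and $E_L(\bx')$, so each is a finite union of limit boxes by Lemma~\ref{lem:branching}.

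\begin{claim}
Let $p$ be an interior point of an $n$--dimensional limit box $Q\subset\Phi$. Near $p$, the thread through $p$ is a straight segment parallel to an axis of $Q$.
\end{claim}

\begin{claimproof}
By invariance of domain, $Q$ is a neighbourhood of $p$ in $\Phi$. Let $\alpha$ and $H$ be the thread and the sheet through $p$. By Lemma~\ref{lem:meet}, each meets $Q$ in a finite union of sub-boxes. A small enough ball about $p$ meets only those sub-boxes that contain $p$, and meets the topological line $\alpha$ in exactly two axis-parallel radii.

Suppose that these radii are perpendicular, and join them by a chord that avoids $p$. Any sub-box containing both $p$ and a point of the chord contains an initial segment of one of the radii. Since $H\cap\alpha=\{p\}$, the chord misses $H$. This is impossible, because $H$ separates the two components of $\alpha\ssm\{p\}$ in $\Phi$.
\end{claimproof}

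Write $\Phi$ as a finite union of ultralimits of the boxes given by Theorem~\ref{thm:boxes}. The interiors of the $n$--dimensional ones are dense in $\Phi$, since what remains has Hausdorff dimension less than $n$. Let $p$ be interior to one of them, $P$. By the claim, the thread $\alpha$ through $p$ runs in a coordinate direction of $P$ near $p$. By the second assertion of Theorem~\ref{thm:boxes}, $P$ extends to a limit box $Q\subset\Phi$ whose factor in that direction is $\R$. The whole line $\ell$ through $p$ in that direction is interior to $Q$, so the claim shows that $\alpha$ can never leave $\ell$. Hence $\alpha=\ell$.

We have shown that, for a dense set of $y\in\R^{n-1}$,
\[
d(\phi(r,y),\phi(t,y))=d(\phi(r,y),\phi(s,y))+d(\phi(s,y),\phi(t,y))\qquad\text{for all }r<s<t.
\]
By continuity this holds for all $y$. So every thread is a geodesic line, including $E_a(\bx)$.
\end{proof}

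For a branching clique $K$, let $S(K)$ be the set of simplices $\sigma$ with $O_\sigma\subset E_K$. By Lemma~\ref{lem:branching} and \eqref{eq:orthants}, it is a finite simplicial complex whose orthants cover $E_K$. If $\sigma\in S(K)$ is maximal, then the relative interior of $O_\sigma$ meets no other orthant of $S(K)$, so it is open in $E_K\cong\R^{|K|}$. Thus every maximal simplex of $S(K)$ has $|K|$ vertices. We also have
\begin{equation}\label{eq:S}
S(K)\cap S(K')=S(K\cap K').
\end{equation}

If $a$ is a branch-complemented vertex, then $S(a)$ has exactly two vertices $a^+$ and $a^-$, which we call the \emph{poles} of $a$. By \eqref{eq:S}, they are vertices of $S(K)$ only when $a\in K$. In particular, distinct vertices have no poles in common.

\begin{lemma}\label{lem:poles}
Let $a$ be a branch-complemented vertex, and let $K$ be a branching clique such that $K\cup\{a\}$ is a clique.
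\begin{enumerate}[label=(\arabic*)]
\item Every vertex of $S(K)$ other than $a^\pm$ is adjacent to $a^+$ in $\dsing Y$.
\item If $a\in K$, then each maximal simplex of $S(K)$ contains exactly one pole of $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:straight}, $E_{K\cup\{a\}}$ is a union of geodesic lines $E_a(\bx)$, each at finite Hausdorff distance from the line $E_a=\rho_{a^+}\cup\rho_{a^-}$. In a CAT(0) space, the union of all lines parallel to a given one is convex and splits off that line as a factor \cite[Thm~II.2.14]{bh}. Thus $E_K$ lies in a convex subspace $E_a\times W$ of $\hat Y$.

Let $\xi\ne a^\pm$ be a vertex of $S(K)$. The only geodesic line in $E_a\times W$ that contains $\rho_{a^+}$ is $E_a$, so $\rho_\xi\cup\rho_{a^+}$ is not a geodesic line. By Lemma~\ref{lem:rays}, $\{\xi,a^+\}$ is a simplex. This proves (1). It also shows that $\rho_\xi$ is perpendicular to $E_a$, and so lies in the convex slice $\{o\}\times W$.

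Now let $a\in K$, and let $\sigma\in S(K)$ be maximal. Then $O_\sigma$ contains a nonempty open subset of $E_K$, and hence a segment parallel to $E_a$. It therefore does not lie in the slice, so $\sigma$ contains a pole of $a$. It cannot contain both, because $\rho_{a^+}$ and $\rho_{a^-}$ are opposite.
\end{proof}

\section{Branch-graded subgraphs}\label{sec:bg}

What remains is combinatorial. Let $B$ be the set of branch-complemented vertices of $\Lambda$. For $v\in B$, put $K(v)=\{v\}$. For $v\notin B$, let $K(v)$ be the intersection of the branch-complemented $(n-1)$--cliques of $\Lambda$ that contain $v$, provided that there is at least one.

\begin{definition}[Branch-graded, {\cite[Def.~3.2]{products}}]\label{def:bg}
An induced subgraph $\Gamma$ of $\Lambda$ is \emph{branch-graded} if $K(v)$ is defined and contained in $\Gamma$ for every $v\in\Gamma$, and the ends of each edge of $\Gamma$ can be named $u$ and $v$ so that one of the following holds:
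\begin{enumerate}[label=(\alph*)]
\item $u,v\in B$;
\item $u\in B$, and $v$ belongs to a complementary clique of $u$;
\item $u\in K(v)$.
\end{enumerate}
\end{definition}

Each $K(v)$ is a branching clique containing $v$, and $u\in K(v)$ implies $K(u)\subset K(v)$.

The plan is to send the vertices in $B$ to poles, and to place the other vertices greedily away from the poles. For a branching clique $K$, let $K^\circ=K\ssm B$, and let $S^\circ(K)$ consist of the simplices of $S(K)$ that contain no pole of any vertex. By Lemma~\ref{lem:poles}(2), a maximal simplex of $S(K)$ contains exactly $|K\cap B|$ poles. Hence
\begin{equation}\label{eq:pure}
\text{every maximal simplex of $S^\circ(K)$ has exactly $|K^\circ|$ vertices.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We construct $g:\Gamma\to\dsing Y$. For $a\in\Gamma\cap B$, set $g(a)=a^+$.

Well-order the set $N$ of remaining vertices of $\Gamma$ so that $|K(v)|$ is nondecreasing. For $v\in N$, let $D(v)$ be the set of neighbours of $v$ in $N$ that precede it. If $u\in D(v)$, then the edge $\{u,v\}$ has type (c), so $u\in K(v)$ or $v\in K(u)$. In the second case $K(v)\subset K(u)$, and the choice of order forces equality. Thus $u\in K(v)$ in both cases, and
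\begin{equation}\label{eq:D}
D(v)\subset K(v)^\circ\ssm\{v\}.
\end{equation}

We define $g$ on $N$ recursively so that
\begin{equation}\label{eq:greedy}
\text{$g$ maps $D(v)\cup\{v\}$ injectively onto a simplex of $S^\circ(K(v))$.}
\end{equation}
Suppose that this has been done for all vertices before $v$. If the clique $D(v)$ is nonempty, let $u$ be its last element. Then $D(v)\subset D(u)\cup\{u\}$ and $K(u)\subset K(v)$, so $g$ maps $D(v)$ injectively onto a simplex of $S^\circ(K(v))$. The same is trivially true if $D(v)$ is empty. By \eqref{eq:pure} and \eqref{eq:D}, this simplex is not maximal. Let $g(v)$ be any vertex that enlarges it in $S^\circ(K(v))$.

\medskip\noindent\emph{Edges to edges.}
Edges with both ends in $N$ are preserved, by \eqref{eq:greedy}. Let $\{a,v\}$ be an edge of $\Gamma$ with $a\in B$. Then $K(v)\cup\{a\}$ is a clique. Indeed, this is clear if $v\in B$ or $a\in K(v)$. Otherwise $v$ lies in a complementary clique $L$ of $a$, and $K(v)\subset L$ because $L$ is a branch-complemented $(n-1)$--clique. Since $g(v)$ is a vertex of $S(K(v))$ other than $a^\pm$, Lemma~\ref{lem:poles}(1) shows that it is adjacent to $g(a)$.

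\medskip\noindent\emph{Injectivity.}
The vertices of $\Gamma\cap B$ go to distinct poles, and no vertex of $N$ goes to a pole. Suppose that $g(v)=g(v')$ for distinct $v,v'\in N$, and put $J=K(v)\cap K(v')\subset\Gamma$. By \eqref{eq:greedy}, $v$ and $v'$ are not adjacent, so $v\notin K(v')$. Each $u\in J^\circ$ is therefore a neighbour of $v$ in $N$. It precedes $v$, as otherwise $v\in D(u)\subset K(u)\subset K(v')$. Thus $J^\circ\subset D(v)$, and by symmetry $J^\circ\subset D(v')$. By \eqref{eq:greedy} and \eqref{eq:S}, the set $g(J^\circ)\cup\{g(v)\}$ is a simplex of
\[
S^\circ(K(v))\cap S^\circ(K(v'))=S^\circ(J)
\]
with $|J^\circ|+1$ vertices. This contradicts \eqref{eq:pure}.
\end{proof}

\section{Quasiisometric embeddings into products of trees}\label{sec:trees}

To deduce Theorem~\ref{thm:colour}, we replace the hyperbolic factors by trees, using the familiar power endomorphisms of $A_\Lambda$. No branching hypothesis is needed for this step.

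\begin{lemma}\label{lem:trees}
If $A_\Lambda$ quasiisometrically embeds in a product of $n$ hyperbolic spaces, then it quasiisometrically embeds in a product of $n$ simplicial trees.
\end{lemma}

\begin{proof}
Let $\theta_i$ be the endomorphism of $A_\Lambda$ that raises each generator to the $i$th power. A word is geodesic exactly when no two inverse letters can be brought together by commutations \cite{hm}. This property is preserved by $\theta_i$, so $\theta_i$ multiplies distances by $i$. Hence $y\mapsto(\theta_i(y))_i$ is an isometric embedding $A_\Lambda\to\widehat{A_\Lambda}$.

An asymptotic cone of a hyperbolic space embeds isometrically in a real tree. Composing with the induced map of cones, we get a biLipschitz embedding of $A_\Lambda$ in a product of $n$ real trees. Finally, every real tree is quasiisometric to a simplicial tree. Indeed, fix a root, take as vertices the points at integer distance from it, and join each to the next one towards the root. This changes distances between vertices by at most two.
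\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colour}]
By Lemma~\ref{lem:trees}, $A_\Lambda$ quasiisometrically embeds in a product $Y$ of $n$ simplicial trees, each of which we may assume has an edge. A singular ray of $Y$ moves in only one factor, and two rays moving in the same factor cannot span a quadrant. Colouring rays by their factors therefore gives an $n$--colouring of $\dsing Y$. By Theorem~\ref{thm:main}, it pulls back to every branch-graded induced subgraph of $\Lambda$.

If $n=2$ and $\Lambda$ is not $2$--colourable, then $\Lambda$ contains an induced odd cycle. Each vertex of the cycle is the intersection of two edges, so is branching. The same holds for its neighbours in the cycle, so it is branch-complemented. The cycle is thus branch-graded, contradicting the previous paragraph.
\end{proof}

\begin{thebibliography}{BBP26c}
\footnotesize

\bibitem[BBP26a]{from}
S.~Bader, O.~Bensaid, and H.~Petyt.
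From branching quasiflats to flats in CAT(0) cube complexes.
arXiv:2605.10248, 2026.

\bibitem[BBP26b]{rigidity}
S.~Bader, O.~Bensaid, and H.~Petyt.
Quasiisometric embeddings between right-angled Artin groups: rigidity.
arXiv:2605.12300, 2026.

\bibitem[BBP26c]{products}
S.~Bader, O.~Bensaid, and H.~Petyt.
Quasiisometric embeddings of right-angled Artin groups into products.
arXiv:2610.37824, 2026.

\bibitem[BH99]{bh}
M.~R. Bridson and A.~Haefliger.
\emph{Metric spaces of non-positive curvature}.
Springer, 1999.

\bibitem[BKS16]{bks}
M.~Bestvina, B.~Kleiner, and M.~Sageev.
Quasiflats in CAT(0) 2--complexes.
\emph{Algebr. Geom. Topol.}, 16:2663--2676, 2016.

\bibitem[Bow18]{bowditch:mcg}
B.~H. Bowditch.
Large-scale rigidity properties of the mapping class groups.
\emph{Pacific J. Math.}, 293:1--73, 2018.

\bibitem[Bow19]{bowditch:qf}
B.~H. Bowditch.
Quasiflats in coarse median spaces.
Preprint, University of Warwick, 2019.

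\bibitem[CS11]{cs}
P.-E. Caprace and M.~Sageev.
Rank rigidity for CAT(0) cube complexes.
\emph{Geom. Funct. Anal.}, 21:851--891, 2011.

\bibitem[Dil50]{dilworth}
R.~P. Dilworth.
A decomposition theorem for partially ordered sets.
\emph{Ann. of Math. (2)}, 51:161--166, 1950.

\bibitem[Hag22]{hagen}
M.~Hagen.
Large facing tuples and a strengthened sector lemma.
\emph{Tunis. J. Math.}, 4, 2022. arXiv:2005.09536.

\bibitem[HM95]{hm}
S.~Hermiller and J.~Meier.
Algorithms and geometry for graph products of groups.
\emph{J. Algebra}, 171:230--257, 1995.

\bibitem[Hua17]{huang}
J.~Huang.
Top-dimensional quasiflats in CAT(0) cube complexes.
\emph{Geom. Topol.}, 21:2281--2352, 2017.

\end{thebibliography}
\end{document}
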